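# Second- and higher-order perturbation of heterogeneous-agent economies with a borrowing constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incomplete-markets economies of the type studied by Aiyagari [2] and by Krusell and Smith [12] are routinely solved by expanding the equilibrium in the size of the aggregate shocks. Second-order versions of this method presuppose a smoothness which the borrowing constraint puts in doubt. In this article we determine when such expansions exist in the standard one-asset economy. With finitely many income states, the second-order expansion is valid for almost every discount factor. On fine i.i.d. income grids it nevertheless fails for a residual set of discount factors, and the expansions always break down at some finite order. With continuous income densities, the second-order expansion is valid for every discount factor. It then contains an additional term which finite-state approximations miss even in the limit. With smooth densities, every order is valid.

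## 1 Introduction

Consider a continuum of households, each of which maximizes $\mathbb E\sum_{t\ge0}\beta^tu(c_t)$ subject to
$$
c_t+a_t=x_t:=R_ta_{t-1}+w_ty_t,\qquad a_t\ge0. \tag{1}
$$
Here $u'(c)=c^{-\gamma}$ with $\gamma>0$, the endowment $y_t$ is idiosyncratic, and the prices $p_t=(R_t,w_t)$ are driven by aggregate shocks. An optimal plan satisfies
$$
\ell_t:=c_t^{-\gamma}-\beta\,\mathbb E_t\big[R_{t+1}c_{t+1}^{-\gamma}\big]\ge0,\qquad a_t\ell_t=0. \tag{2}
$$
Averaging $a_t$ over the households defines a functional $\mathcal A$, which maps the price process to the process of aggregate saving. An equilibrium is a zero of a system of equations involving $\mathcal A$.

Reiter [17], Boppart et al. [5] and Auclert et al. [3] compute equilibria by linearizing this system at the steady state. Aggregate risk has no effect in a linear solution, so that precautionary responses to it and its welfare cost require the second order. Bhandari et al. [4] developed a general method for the second and higher orders. They take the required piecewise differentiability as an assumption and treat kinks by generalized derivatives.

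It is not evident that the expansions computed by such methods exist. In the usual calibrations $y_t$ takes finitely many values. The stationary wealth distribution is then purely atomic, and the saving rule has a kink wherever some future income history leads exactly to the point at which the constraint starts to bind. Yang et al. [18] report that third-order responses computed without additional smoothing shocks are sensitive to the step size. Childers [8] justifies first-order schemes under smoothness conditions. Preston and Roca [16] and Mertens and Judd [14] expand smooth models around an economy without idiosyncratic risk. To our knowledge, the validity of second- and higher-order perturbation has remained open for (1) with idiosyncratic risk of fixed size.

We will answer this question for finite-state income and for continuously distributed income. The two answers differ, and the second is not the limit of the first. Both rest on a decomposition of $\mathcal A$ into an analytic functional and a remainder due to the households which switch between being constrained and being unconstrained.

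The remainder is not of higher order in the supremum norm, so we estimate it in a cross-sectional $L^1$-norm. Linearizing a kinked equation in an integral norm is a known device; see Hintermüller et al. [9] for complementarity problems, and Krätschmer and Zähle [11] for expectiles, where the absence of an atom at the kink replaces smoothness. The term $\mathcal K$ in Theorem 4.1 is a rigorous counterpart of the generalized derivatives in [4]. The implicit function theorem on spaces of bounded processes is the classical basis of perturbation methods [10]. Our exclusion of parameters is an elementary instance of the transversality method [15].

Section 2 contains the decomposition and transfers it to equilibria. Sections 3 and 4 state the main results for finite-state and for continuously distributed income. The decomposition is proved in Section 5, and the main results in Section 6. The Appendix treats the household problem.

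## 2 Regularity of the functional $\mathcal A$

Let $(e_t)_{t\in\mathbb Z}$ be a stationary irreducible Markov chain on a finite set $E$, with transition matrix $\Pi$. Let $(U_t)_{t\in\mathbb Z}$ be an independent i.i.d. sequence, uniform on $[0,1]$. Put $y_t:=y(e_t,U_t)$ for a measurable function $y$ with values in $[y_-,y_+]\subset(0,\infty)$. We write $\mathbb P$ for the law of $(e_t,U_t)_{t\in\mathbb Z}$, $\langle\cdot\rangle$ for the integral w.r.t. $\mathbb P$, and $\mathcal I_t:=\sigma(e_n,U_n:n\le t)$.

Aggregate information is an arbitrary sequence $\omega_0,\omega_1,\dots$, specified by transition kernels and independent of the idiosyncratic variables. Let $\mathbf B$ be the Banach space of uniformly bounded sequences $f=(f_t)_{t\ge0}$, where $f_t$ is a measurable function of $(\omega_0,\dots,\omega_t)$. Its norm $\|f\|$ is the supremum over all dates and histories. Let $\mathbf L$ be the analogous space in which $f_t$ may also depend on $(e_n,U_n)_{n\le t}$. On $\mathbf L$ we also use the seminorm
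$$
\|f\|_1:=\|\langle|f|\rangle\|.
$$
The conditional expectation $\mathbb E_t$, given both histories, is defined everywhere through the kernels. The map $f\mapsto(\mathbb E_tf_{t+1})$ increases neither $\|\cdot\|$ nor $\|\cdot\|_1$.

Fix steady-state prices $p^*=(R,w)\in(0,\infty)^2$ and let $\beta\in[\beta_0,\beta_1]\subset(0,\min\{1,1/R\})$. The letter $C$ denotes positive constants which may change from line to line. In Proposition 2.1, Theorem 2.2 and Section 5 they depend only on $\gamma,R,w,y_\pm,\beta_0,\beta_1$. A map has an *expansion of order $n$* at a point if it differs from a continuous polynomial of degree at most $n$ by $o(\varepsilon^n)$, uniformly on the ball of radius $\varepsilon$ around that point.

### 2.1 Lipschitz continuity

The following facts are essentially standard. They are proved in the Appendix.

**Proposition 2.1.** *There are $r_0>0$, $\lambda<1$, $\bar a>0$ and a compact interval $\mathcal X\subset(0,\infty)$, containing $[wy_-,R\bar a+wy_+]$ in its interior, such that the following holds for $\|p-p^*\|\le r_0$.*

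*(i) For $a_{-1}\in[0,\bar a]$ the optimal plan is a.s. unique. It is given by $a_t=s_t(x_t,e_t)$, where $s_t:\mathcal X\times E\to[0,\bar a]$ depends on the aggregate history and involves only the prices after date $t$. This plan satisfies (2) and $x_t,c_t\in\mathcal X$.*

*(ii) The function $s_t(\cdot,e)$ is convex and vanishes exactly for $x\le\hat x_t(e)$, where $wy_-<\hat x_t(e)\le C$. To the right of $\hat x_t(e)$ its slopes lie in $[1/C,\theta]$, where $\theta:=\lambda/(R+r_0)\le1$. If $a_t=0$, then $\ell_t=x_t^{-\gamma}-\hat x_t(e_t)^{-\gamma}$.*

*(iii) Replacing $(p,\beta,y)$ by $(p',\beta',y')$ changes $s_t$ and $\hat x_t$ uniformly by at most $Cd$, where*
$$
d:=\|p-p'\|+|\beta-\beta'|+\max_e\int_0^1|y-y'|(e,u)\,du .
$$

*(iv) $s_t$ is non-decreasing in $\beta$, and $\beta^{1/\gamma}\hat x_t$ is non-increasing in $\beta$.*

For $p=p^*$ we write $s$ and $\hat x$. The recursion $a_t=s(Ra_{t-1}+wy_t,e_t)$ is a $\lambda$-contraction of $[0,\bar a]$. It thus has a unique solution $(a^*_t)_{t\in\mathbb Z}$ in this interval, which is stationary and adapted. Let $x_t^*$ and $c_t^*$ be the corresponding cash on hand and consumption.

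From now on $a_{-1}=a^*_{-1}$. We denote the optimal plan by $V(p)=(a,c)\in\mathbf L^2$ and set
$$
\mathcal A(p):=\langle a\rangle\in\mathbf B,\qquad A^*:=\langle a_0^*\rangle,\qquad V^*:=V(p^*).
$$
By (ii) and (iii), the difference of two plans obeys $|\Delta a_t|\le\lambda|\Delta a_{t-1}|+C\|p-q\|$. Hence
$$
\|V(p)-V(q)\|\le C\|p-q\|. \tag{3}
$$

### 2.2 The analytic part

Define
$$
\xi_t:=x_t^*-\hat x(e_t),\qquad \chi_t:=\mathbf 1_{\{\xi_t>0\}},\qquad \mu(r):=\mathbb P[|\xi_0|\le r].
$$
Thus $\mu(r)$ is the stationary mass of households within distance $r$ of the kink. For $V=(a,c)\in\mathbf L^2$ near $V^*$, with $\ell_t$ defined as in (2), let
$$
\Psi(V,p)_t:=\big(c_t+a_t-R_ta_{t-1}-w_ty_t,\ \ (1-\chi_t)a_t+\chi_t\ell_t\big).
$$
The equation $\Psi=0$ keeps every household in the regime, constrained or unconstrained, which it has in the steady state.

**Theorem 2.2.** *Near $(V^*,p^*)$ the equation $\Psi=0$ defines a real-analytic map $p\mapsto V^\circ(p)=(a^\circ,c^\circ)$. Write*
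$$
\mathcal A^\circ(p):=\langle a^\circ\rangle,\qquad \mathcal A^\circ(p^*+\pi)=A^*+J\pi+\mathcal Q(\pi)+O(\|\pi\|^3),
$$
*with $J$ linear and $\mathcal Q$ quadratic. For small $\varepsilon$ and $\|p-p^*\|,\|q-p^*\|\le\varepsilon$ we have*
$$
\|\mathcal A(p)-\mathcal A^\circ(p)\|\le C\varepsilon\,\mu(C\varepsilon), \tag{4}
$$
$$
\|\mathcal A(p)-\mathcal A(q)-J(p-q)\|\le C\big(\varepsilon+\mu(C\varepsilon)\big)\|p-q\|. \tag{5}
$$

### 2.3 Equilibria

Let $Z\in\mathbf B^l$ be exogenous, and let $X\in\mathbf B^k$ collect the endogenous aggregates. The first two coordinates of $X$ are the prices $p$. We call $X$ an *equilibrium* if
$$
\Gamma(X,Z)_t:=\mathbb E_t\,G\big(X_{t-1},X_t,X_{t+1},Z_t,\mathcal A(p)_t\big)=0,\qquad t\ge0,
$$
where $X_{-1}=X^*$. The $\mathbb R^k$-valued function $G$ is analytic near the steady state $(X^*,X^*,X^*,Z^*,A^*)$ and vanishes there. Let $G_A$ be its derivative there in the last argument.

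Define $\Gamma^\circ$ like $\Gamma$, with $\mathcal A^\circ$ in place of $\mathcal A$. The steady state is *regular* if $H:=D_X\Gamma^\circ(X^*,Z^*)$ is invertible on $\mathbf B^k$. This is the usual determinacy condition: the linearized model has a unique bounded solution for every bounded forcing term. In that case the implicit function theorem yields an analytic solution $X^\circ(Z)$ of $\Gamma^\circ=0$, with prices $p^\circ(Z)$.

**Theorem 2.3.** *Let the steady state be regular and $\mu(0)=0$. There is $r>0$ such that every $Z$ near $Z^*$ admits exactly one equilibrium $X(Z)$ with $\|X(Z)-X^*\|\le r$. With $\Delta:=(\mathcal A-\mathcal A^\circ)(p^\circ(Z))$,*
$$
X(Z)=X^\circ(Z)-H^{-1}G_A\Delta+o(\|\Delta\|)\qquad\text{as }Z\to Z^*. \tag{6}
$$

**Proof.** Since $\mu(\varepsilon)\to0$, inequality (5) shows that the Lipschitz constant of $\Gamma(\cdot,Z)-H$ on the $r$-ball around $X^*$ tends to zero with $r+\|Z-Z^*\|$. For small $r$ and $Z$ near $Z^*$, the map $X\mapsto X-H^{-1}\Gamma(X,Z)$ is therefore a $\frac12$-contraction of that ball. Its fixed point satisfies $\|X-X^\circ\|\le2\|H^{-1}\Gamma(X^\circ,Z)\|$. Moreover $\Gamma(X^\circ,Z)=G_A\Delta+o(\|\Delta\|)$. Now (6) follows from $0=\Gamma(X^\circ,Z)+H(X-X^\circ)+o(\|X-X^\circ\|)$. $\Box$

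**Example 2.4.** In the Krusell–Smith economy with $\langle y_0\rangle=1$ we have $X=(R,w,K)$ and
$$
R_t=1-\delta+Z_tF_K(K_{t-1},1),\qquad w_t=Z_tF_L(K_{t-1},1),\qquad K_t=\mathcal A(p)_t,
$$
where $F$ has constant returns to scale and $Z^*=1$. Since $F_{LK}=-K^*F_{KK}$ at the steady state, a Neumann series gives regularity whenever $|F_{KK}|(1+K^*)\|J\|<1$. For given steady-state prices, this holds if the elasticity of substitution is large enough. $\Diamond$

## 3 Finite-state income

In this section we assume

**(F)** the function $y$ takes finitely many values.

The prices $p^*$ and the income process are fixed, while $\beta$ varies in $[\beta_0,\beta_1]$.

### 3.1 Validity of the second-order expansion

**Theorem 3.1.** *Under (F) there is $\tau_*>1$ with the following property. For every $\tau\in(1,\tau_*)$ and every $\beta$ outside a set of Hausdorff dimension at most $\tau/\tau_*$, we have $\mu(r)=O(r^\tau)$. For these $\beta$,*
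$$
\mathcal A(p)=\mathcal A^\circ(p)+O(\|p-p^*\|^{1+\tau}),
$$
*and at a regular steady state $X(Z)=X^\circ(Z)+O(\|Z-Z^*\|^{1+\tau})$.*

In particular, second-order perturbation is valid for almost every $\beta$, uniformly over all dates and aggregate histories. The second-order coefficient of $\mathcal A$ is $\mathcal Q$, so the households which switch regime contribute nothing to it.

**Example 3.2.** In general equilibrium the prices move with $\beta$. Let $F=K^\alpha L^{1-\alpha}$ in Example 2.4. By homogeneity the household problem may be normalized to $w=1$, and a steady state with $\beta R<1$ is a solution of
$$
\alpha/(1-\alpha)=(R-1+\delta)A^*(\beta,R).
$$
By Proposition 2.1, $\xi_0$ and $A^*$ are locally Lipschitz in $(\beta,R)$. The pairs $(\beta,R)$ for which $\mu(r)=O(r^\tau)$ fails for all $\tau>1$ thus form a Borel set. It is a null set by Theorem 3.1 and Fubini's theorem. For almost every $\beta$ its section is null, and so is the image of this section under the locally Lipschitz map $R\mapsto\alpha$. Hence, for almost every $\beta$ and then almost every $\alpha$, the second-order expansion is valid at *every* regular steady state with $\beta R<1$. $\Diamond$

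### 3.2 Breakdown of the expansions

Let $\pi^0$ be the deterministic wage shock with $\pi^0_0=(0,1)$ and $\pi_t^0=0$ for $t\ge1$. Its effect on impact is $\mathfrak f(\varepsilon):=\mathcal A(p^*+\varepsilon\pi^0)_0$. We say that *the kink is in the support* if $\mu(r)>0$ for all $r>0$.

**Theorem 3.3.** *Assume (F).*

*(i) If the kink is not in the support, then $\mathcal A$ is analytic near $p^*$. If it is in the support, then there is $n$ such that $\mathfrak f$ has no expansion of order $n$ at $0$.*

*(ii) Let the kink be in the support for all $\beta$ in an open interval $I\subset[\beta_0,\beta_1]$. Then, for all $\beta$ in a dense $G_\delta$ subset of $I$, no affine function approximates $\mathfrak f$ up to $O(|\varepsilon|^{1+\tau})$ for any $\tau>0$. In particular, $\mathfrak f$ has no second-order expansion.*

**Example 3.4.** Let income be i.i.d. with values $y^1<\dots<y^M$, $M\ge2$, each of positive probability, and take $y_-=y^1$. Let $a_{\max}$ be the fixed point of $a\mapsto s(Ra+wy^M)$. The kink is in the support if
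$$
w\max_i(y^{i+1}-y^i)\le Ra_{\max}. \tag{7}
$$
Indeed, the intervals $wy^i+[0,Ra_{\max}]$ then cover $[wy^1,wy^M+Ra_{\max}]$. The function $s$ maps this interval onto $[0,a_{\max}]$, since $\hat x>wy^1$. So the contractions $a\mapsto s(Ra+wy^i)$ have images which cover $[0,a_{\max}]$. By iteration, every point of $[0,a_{\max}]$ lies in the support of $a_0^*$. The support of $x_0^*$ is therefore $[wy^1,wy^M+Ra_{\max}]$, which contains $\hat x$ because $a_{\max}>0$.

By Proposition 2.1(iv), condition (7) persists when $\beta$ increases. It holds for all sufficiently fine uniform approximations of an income law with support $[y_-,y_+]$ and $A^*>0$. The reason is that the gaps tend to zero, whereas $a_{\max}\ge s(wy^M)$ stays away from zero. $\Diamond$

## 4 Continuously distributed income

We now assume

**(D)** for each $e$, the variable $y(e,U_0)$ has a density $\varphi_e$ which is continuous on $\mathbb R$.

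Put $\hat y_t:=(\hat x(e_t)-Ra^*_{t-1})/w$, so that $\xi_t=w(y_t-\hat y_t)$. Then $\xi_0$ has a bounded continuous density, whose value at $0$ is $\langle\varphi_{e_0}(\hat y_0)\rangle/w$. In particular $\mu(r)\le Cr$.

### 4.1 Validity of the expansions

**Theorem 4.1.** *Under (D), for every $\beta$ there is a continuous quadratic map $\mathcal K:\mathbf B^2\to\mathbf B$, given by (24) below, such that*
$$
\mathcal A(p^*+\pi)=A^*+J\pi+\mathcal Q(\pi)+\mathcal K(\pi)+o(\|\pi\|^2).
$$
*We have $\mathcal K(\pi)\ge0$ for all $\pi$. If the density of $\xi_0$ is positive at $0$, then $\mathcal K(\pi^0)_0>0$.*

At a regular steady state, (6) then gives the second-order expansion
$$
X(Z^*+z)=X^\circ(Z^*+z)-H^{-1}G_A\,\mathcal K\big(Dp^\circ(Z^*)z\big)+o(\|z\|^2).
$$

**Remark 4.2.** The density of $\xi_0$ is positive at $0$ if $A^*>0$ and all $\varphi_e$ are positive on $(y_-,y_+)$. To see this, note that $\mathbb P[a_0^*=0]>0$, since otherwise (2) and stationarity would give $\beta R=1$. By ergodicity the event $\{a^*_{-1}=0,\,a_0^*>0\}$ has positive probability. On this event $y_-<\hat y_0<y_+$. $\Diamond$

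**Theorem 4.3.** *If all $\varphi_e$ belong to $C^\infty(\mathbb R)$, then $\mathcal A$ is infinitely Fréchet differentiable near $p^*$. At a regular steady state, so is $Z\mapsto X(Z)$ near $Z^*$.*

### 4.2 Comparison with finite-state approximations

It is observed in [4] that the usual histogram approximation of the *wealth* distribution misses second-order terms. The next theorem concerns a different approximation. Wealth is not discretized, and every approximating economy is solved exactly.

**Theorem 4.4.** *Let $y$ satisfy (D). Let $y^{(n)}$ satisfy (F), take values in $[y_-,y_+]$ and converge to $y$ in $L^1(E\times[0,1])$. Then $J_n\to J$ and $\mathcal Q_n\to\mathcal Q$ uniformly on bounded sets. Consequently, for almost every $\beta$ and all $\pi$, the second differences*
$$
S_n(\varepsilon):=\frac{\mathcal A_n(p^*+\varepsilon\pi)-2\mathcal A_n(p^*)+\mathcal A_n(p^*-\varepsilon\pi)}{2\varepsilon^2}
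$$
*satisfy*
$$
\lim_{n\to\infty}\lim_{\varepsilon\to0}S_n(\varepsilon)=\mathcal Q(\pi),\qquad
\lim_{\varepsilon\to0}\lim_{n\to\infty}S_n(\varepsilon)=\mathcal Q(\pi)+\mathcal K(\pi).
$$

Thus discretizing income is consistent at first order. In the situation of Remark 4.2 it is inconsistent at second order, and it understates aggregate saving at given prices. Table 1 summarizes the results.

| income | second order valid | coefficient | all orders valid |
|---|---|---|---|
| (F), kink not in the support | yes | $\mathcal Q$ | yes |
| (F), kink in the support for $\beta\in I$ | for a.e. $\beta$, but not on a residual set | $\mathcal Q$ for a.e. $\beta$ | for no $\beta\in I$ |
| (D) | yes | $\mathcal Q+\mathcal K$ | if $\varphi_e\in C^\infty$ |

*Table 1: Expansions of $\mathcal A$ at the steady state.*

## 5 Proof of Theorem 2.2

Let $\sigma_t$ be the left derivative of $s(\cdot,e_t)$ at $x_t^*$, and put
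$$
m_t:=1-\sigma_t,\qquad k_t:=\gamma(c_t^*)^{-\gamma-1},\qquad D_t:=\beta R^2\,\mathbb E_t[k_{t+1}m_{t+1}].
$$
Then $0\le\sigma_t\le1$, $R\sigma_t\le\lambda$ and $1/C\le k_t\le C$. To the right of $\hat x(e)$ the steady-state Euler equation holds with equality. Differentiating it from the left, by dominated convergence, gives $k_tm_t=D_t\sigma_t$ on $\{\chi_t=1\}$. Hence
$$
\sigma_t=\chi_t\,k_t/(k_t+D_t). \tag{8}
$$
All derivatives of $\Psi$ below are taken at $(V^*,p^*)$.

### 5.1 Auxiliary lemmas

**Lemma 5.1.** *The operator $D_V\Psi$ is invertible on $\mathbf L^2$, and its inverse $\mathcal L$ is bounded by $C$ for both $\|\cdot\|$ and $\|\cdot\|_1$. The pair $(\tilde a,\tilde c)=\mathcal L(i,f)$ is determined by $\tilde a_{-1}=0$, $\tilde c_t=R\tilde a_{t-1}+i_t-\tilde a_t$, and*
$$
g_t=\beta R\,\sigma_t\,\mathbb E_t[g_{t+1}+k_{t+1}m_{t+1}i_{t+1}]-\big(k_t(1-\chi_t)+\sigma_t\big)f_t, \tag{9}
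$$
$$
\tilde a_t=\sigma_t(R\tilde a_{t-1}+i_t)-g_t/k_t, \tag{10}
$$
*with an auxiliary process $g\in\mathbf L$.*

**Proof.** The equation $D_V\Psi(\tilde a,\tilde c)=(i,f)$ consists of the stated budget equation and of
$$
(1-\chi_t)\tilde a_t+\chi_t\tilde\ell_t=f_t,\qquad\text{where }\ \tilde\ell_t:=\beta R\,\mathbb E_t[k_{t+1}\tilde c_{t+1}]-k_t\tilde c_t .
$$
Given the budget equation, (10) just says that $g_t=k_t(\tilde c_t-m_t(\tilde a_t+\tilde c_t))$. Using this at date $t+1$, we obtain
$$
\tilde\ell_t=D_t\tilde a_t-k_t\tilde c_t+\beta R\,\mathbb E_t[g_{t+1}+k_{t+1}m_{t+1}i_{t+1}]. \tag{11}
$$
On $\{\chi_t=0\}$ we have $\sigma_t=0$ and $g_t=-k_t\tilde a_t$. On $\{\chi_t=1\}$ we have $\sigma_t>0$ and, by (8), $g_t=\sigma_t(k_t\tilde c_t-D_t\tilde a_t)$. In both cases the second equation is equivalent to (9).

Finally, (9) is a fixed point equation for $g$ with contraction factor $\beta R$, and (10) is one for $\tilde a$ with factor $\lambda$. These factors apply to $\|\cdot\|$ as well as to $\|\cdot\|_1$. $\Box$

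**Lemma 5.2.** *We have $\Psi(V(p),p)=(0,\kappa(p))$ with $\kappa(p)\ge0$ and $\kappa(p^*)=0$. For $\|p-p^*\|,\|q-p^*\|\le\varepsilon$,*
$$
|\kappa(p)_t-\kappa(q)_t|\le C\|p-q\|\,\mathbf 1_{\{|\xi_t|\le C\varepsilon\}}.
$$

**Proof.** The first assertion follows from (1) and (2), and the bound without the indicator from (3). By (3) and Proposition 2.1(iii), $x_t-\hat x_t(e_t)$ differs from $\xi_t$ by at most $C\varepsilon$. So $\xi_t>C\varepsilon$ forces $a_t>0$ and hence $\ell_t=0$, while $\xi_t<-C\varepsilon$ forces $a_t=0$. In either case $\kappa(p)_t=\kappa(q)_t=0$. $\Box$

### 5.2 Main part of the proof

The map $\Psi$ is analytic for the supremum norm, because $c^*$ is bounded away from zero. Lemma 5.1 and the analytic implicit function theorem yield $V^\circ$.

Let $(V,p)$ and $(V',q)$ lie within $C\varepsilon$ of $(V^*,p^*)$ in the supremum norm. Applying the mean value theorem pointwise, under the conditional expectation, we get
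$$
\Psi(V,p)-\Psi(V',q)=D_V\Psi\,(V-V')+D_p\Psi\,(p-q)+\rho, \tag{12}
$$
where $\|\rho\|\le C\varepsilon(\|V-V'\|+\|p-q\|)$ and $\|\rho\|_1\le C\varepsilon(\|V-V'\|_1+\|p-q\|)$.

First take $V=V(p)$ and $V'=V(q)$. Apply $\mathcal L$ and note that $DV^\circ(p^*)=-\mathcal LD_p\Psi$. By Lemma 5.2 and the stationarity of $(\xi_t)$,
$$
\|\kappa(p)-\kappa(q)\|_1\le C\mu(C\varepsilon)\|p-q\|.
$$
Together with (3), this proves (5).

Next take $q=p$, $V=V(p)$ and $V'=V^\circ(p)$. Then $V-V^\circ=\mathcal L(0,\kappa)-\mathcal L\rho$. For small $\varepsilon$ the last term can be absorbed, so that
$$
\|V-V^\circ\|_1\le C\|\kappa\|_1\le C\varepsilon\mu(C\varepsilon).
$$
This proves (4). It also gives two estimates needed later:
$$
\|V-V^\circ-\mathcal L(0,\kappa)\|\le C\varepsilon^2,\qquad
\|V-V^\circ-\mathcal L(0,\kappa)\|_1\le C\varepsilon^2\mu(C\varepsilon). \tag{13}
$$
$\Box$

## 6 Remaining proofs

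### 6.1 Proof of Theorem 3.1

Under (F), $\zeta_t:=(e_t,y_t)$ is an irreducible Markov chain on the pairs of positive probability. Let $M\ge2$ bound their number. A finite word in these pairs is *admissible* if it has positive probability. An admissible word is a *reset word* if every household which faces $p^*$ and runs through it ends with zero wealth, for all initial wealth levels in $[0,\bar a]$ and all $\beta\in[\beta_0,\beta_1]$.

*Step 1: reset words.* We use the familiar argument that the constraint eventually binds (cf. [1]). Take $\beta=\beta_1$, initial wealth $\bar a$, and any first letter. As long as $a_t>0$ we have $\ell_t=0$, so some admissible next letter multiplies $c^{-\gamma}$ by at least $1/(\beta_1R)>1$. Since consumption stays in $\mathcal X$, such choices lead to $a_t=0$ after a bounded number $N$ of letters. By monotonicity in wealth and in $\beta$, the resulting word is a reset word.

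Let $T$ be the least $n$ for which $(\zeta_{-n},\dots,\zeta_{-1})$ contains a reset word as a block. Splitting time into blocks of length $N$ and using the Markov property, we find $q\in(0,1)$ with $\mathbb P[T\ge n]\le Cq^n$. Put
$$
\tau_*:=1+\frac{\log(1/q)}{\log M}.
$$
Partition each event $\{T=n\}$ according to the value of $(\zeta_{-n},\dots,\zeta_0)$. Let $P_1,P_2,\dots$ be the probabilities of all the resulting non-null cells. On each cell, $\xi_0=\xi_0(\beta)$ is a deterministic function of $\beta$. For $\vartheta\in(1/\tau_*,1)$, Hölder's inequality gives
$$
\sum_jP_j^\vartheta\le C\sum_nM^{(n+1)(1-\vartheta)}q^{n\vartheta}<\infty. \tag{14}
$$

*Step 2: transversality.* By Proposition 2.1(iv), $x_0^*$ is pathwise non-decreasing in $\beta$, while $\hat x(e)$ decreases at a rate bounded away from zero. Together with Proposition 2.1(iii) and the contraction property, this shows that
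$$
(\beta'-\beta)/C\le\xi_0(\beta')-\xi_0(\beta)\le C(\beta'-\beta),\qquad\beta<\beta'. \tag{15}
$$
Let $b_j\in[\beta_0,\beta_1]$ minimize $|\xi_0(\cdot)|$ on the $j$-th cell, and put $\nu:=\sum_jP_j\delta_{b_j}$. On that cell $|\xi_0(\beta)|\ge|\beta-b_j|/C$. Hence, for every $\beta$,
$$
\mu(r)\le\nu([\beta-Cr,\beta+Cr]). \tag{16}
$$

*Step 3: covering.* Call a dyadic interval of length $2^{-n}$ *heavy* if its $\nu$-mass exceeds $2^{-n\tau}$. By (14) and the subadditivity of $x\mapsto x^\vartheta$, there are at most $C2^{n\tau\vartheta}$ heavy intervals of this length.

Let $\mathcal N$ be the set of those $\beta$ which, for infinitely many $n$, lie within $2^{-n}$ of a heavy interval of length $2^{-n}$. For every $n_0$, it is covered by the tripled heavy intervals with $n\ge n_0$. So its dimension is at most $\tau\vartheta$, and we may let $\vartheta\downarrow1/\tau_*$.

For $\beta\notin\mathcal N$ and large $n$ we have $\nu([\beta-2^{-n},\beta+2^{-n}])\le3\cdot2^{-n\tau}$. Thus $\mu(r)=O(r^\tau)$ by (16). The remaining assertions follow from (4) and (6). $\Box$

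### 6.2 Proof of Theorem 3.3

The shock $\pi^0$ leaves all prices after date $0$ unchanged, so that $\mathfrak f(\varepsilon)=\langle s(x_0^*+\varepsilon y_0,e_0)\rangle$. By Proposition 2.1(ii), the function $s(x,e)-(x-\hat x(e))^+/C$ is convex in $x$. For small $|\varepsilon|$ and $h>0$ we obtain
$$
\mathfrak f(\varepsilon+h)-2\mathfrak f(\varepsilon)+\mathfrak f(\varepsilon-h)\ge\big\langle(hy_0-|\xi_0+\varepsilon y_0|)^+\big\rangle/C. \tag{17}
$$

(i) The first assertion follows from (4). Now let the kink be in the support and let $r$ be small. Choose an admissible income history with $|\xi_0|\le r/2$, and let $n$ be minimal with $R\bar a\lambda^n\le r/2$. Every history with the same letters $\zeta_{-n},\dots,\zeta_0$ has $|\xi_0|\le r$.

Put a reset word in front of these letters, with a connecting word in between. Both can be taken of bounded length. This gives an event on which $(\xi_0,y_0)$ is constant and $|\xi_0|\le r$. Since $n=O(\log(1/r))$, its probability is at least $r^\vartheta$ for some $\vartheta\ge1$ independent of $r$.

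Apply (17) with $\varepsilon=-\xi_0/y_0$, evaluated on this event, and $h=r^{\vartheta+1}$. The right-hand side is at least $r^{2\vartheta+1}/C$. If $\mathfrak f$ had an expansion of order at least $2\vartheta+2$, the left-hand side would be $O(h^2)+o(r^{2\vartheta+2})=O(r^{2\vartheta+2})$. This is a contradiction as $r\to0$.

(ii) By (16), the points $b_j\in I$ are dense in $I$. By (15), each of them is a zero of $\xi_0(\cdot)$ on its cell. Put $r_{j,n}:=\min\{1/n,P_j^n\}$ and
$$
O_n:=\bigcup_{j:\,b_j\in I}\{\beta\in I:|\beta-b_j|<r_{j,n}/C\},
$$
with $C$ from (15). Each $O_n$ is open and dense in $I$. If $\beta\in O_n$, then $\mu(r_{j,n})\ge P_j\ge r_{j,n}^{1/n}$ for some $j$. For $\beta\in\bigcap_nO_n$, the bound $\mu(r)=O(r^\tau)$ therefore fails for every $\tau>0$.

On the other hand, an affine approximation with error $O(|\varepsilon|^{1+\tau})$ and (17) at $\varepsilon=0$ would give $h\,\mu(hy_-/2)=O(h^{1+\tau})$. $\Box$

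### 6.3 Proof of Theorem 4.1

Let $p=p^*+\varepsilon\pi$, where $\pi=(\pi^R,\pi^w)$ and $\|\pi\|\le1$. All $O$- and $o$-terms are uniform in $\pi$, in $t$ and in the histories. Given $\mathcal I_t^-:=\mathcal I_{t-1}\vee\sigma(e_t)$, the variable $\xi_t$ has the bounded density $\varphi_{e_t}(\hat y_t+\cdot/w)/w$. Lemma 5.2 thus gives $\mathbb E_t\kappa_{t+1}=O(\varepsilon^2)$ and $\|\kappa\|_1=O(\varepsilon^2)$.

*Step 1: reduction to the forcing term.* Let $(\tilde a,\tilde c)=\mathcal L(0,\kappa)$, with auxiliary process $g$, and put $\eta_t:=(k_t(1-\chi_t)+\sigma_t)\kappa_t$. By (13),
$$
\mathcal A(p)-\mathcal A^\circ(p)=\langle\tilde a\rangle+O(\varepsilon^3).
$$
Iterating (9) gives $g_t=-\sum_{n\ge0}(\beta R)^n\mathbb E_t[\sigma_t\cdots\sigma_{t+n-1}\eta_{t+n}]$. With Lemma 5.1 it follows that
$$
\mathbb E_tg_{t+1}=O(\varepsilon^2),\qquad\|\tilde a\|_1=O(\varepsilon^2). \tag{18}
$$
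Put
$$
W_t^u:=R^u\,\mathbb E_t[\sigma_{t+1}\cdots\sigma_{t+u}],\qquad
\Omega_t^{u,n}:=(W_t^u/k_t)(\beta R)^n\sigma_t\cdots\sigma_{t+n-1},
$$
where empty products equal $1$. Then $0\le\Omega^{u,n}_t\le C\lambda^u(\beta R)^n$, and iterating (10) yields
$$
\langle\tilde a_t\rangle=\sum_{u=0}^t\sum_{n\ge0}\big\langle\mathbb E_{t-u}[\Omega_{t-u}^{u,n}\,\eta_{t-u+n}]\big\rangle. \tag{19}
$$

*Step 2: a formula for $\eta_t$.* Let $Y_t:=(k_t+D_t)a_t-\ell_t$, and let $Y_t^*$ be its steady-state value. By (2), $Y_t^+=(k_t+D_t)a_t$ and $Y_t^-=\ell_t$. With (8) we get
$$
\eta_t=\frac{k_t}{k_t+D_t}\big((1-\chi_t)Y_t^++\chi_tY_t^-\big). \tag{20}
$$

The derivative $(\dot a,\dot c):=DV^\circ(p^*)\pi$ equals $\mathcal L(i,f)$ for
$$
i_t=a^*_{t-1}\pi_t^R+y_t\pi_t^w,\qquad f_t=\chi_t\beta\,\mathbb E_t[(c^*_{t+1})^{-\gamma}\pi^R_{t+1}].
$$
By (9), its auxiliary process is $\sigma_tj_t$, where $j$ is the bounded solution of
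$$
j_t=\beta R\,\mathbb E_t[\sigma_{t+1}j_{t+1}+k_{t+1}m_{t+1}i_{t+1}]-\beta\,\mathbb E_t[(c^*_{t+1})^{-\gamma}\pi^R_{t+1}]. \tag{21}
$$

By (13), $V(p)=V^*+\varepsilon(\dot a,\dot c)+(\tilde a,\tilde c)+O(\varepsilon^2)$. Insert this into the first-order Taylor expansion of $\ell_t$, apply (11) to both linear terms, and use (18). This gives
$$
\ell_t-\ell_t^*=D_t(a_t-a_t^*)-k_t(c_t-c_t^*)+\varepsilon j_t+O(\varepsilon^2).
$$
Since $a_t+c_t=x_t$, it follows that
$$
Y_t=Y_t^*+k_t\big(\varepsilon R\dot a_{t-1}+R\tilde a_{t-1}+\varepsilon i_t\big)-\varepsilon j_t+O(\varepsilon^2). \tag{22}
$$

*Step 3: the coefficients near the kink.* For bounded measurable $\psi$,
$$
\mathbb E_t\psi(x^*_{t+1},e_{t+1})=\sum_{e'}\Pi(e_t,e')\int\psi(x,e')\,\varphi_{e'}\Big(\frac{x-Ra_t^*}{w}\Big)\frac{dx}{w}
$$
is a continuous function of $a_t^*$. So $D_t$ and $W_t^u$ are continuous functions of $(a_t^*,e_t)$. Iterating (21), and using $y_{t+1}=(x^*_{t+1}-Ra_t^*)/w$ and the independence of aggregate and idiosyncratic variables, we also find
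$$
j_t=\sum_{n\ge1}j^n(a_t^*,e_t)\cdot\mathbb E_t\pi_{t+n}
$$
with continuous $\mathbb R^2$-valued functions $j^n$ bounded by $C(\beta R)^n$.

Let $\hat D_t,\hat W^u_t,\hat j_t$ be the values obtained by replacing $a_t^*$ with $0$. Put $\hat k_t:=\gamma\hat x(e_t)^{-\gamma-1}$ and $\hat\sigma_t:=\hat k_t/(\hat k_t+\hat D_t)$. For a fixed aggregate history, all these quantities are $\mathcal I_t^-$-measurable.

On $\{|\xi_t|\le C\varepsilon\}$ we have $a_t^*=O(\varepsilon)$ and $c_t^*=\hat x(e_t)+O(\varepsilon)$. There $k_t,D_t,j_t,y_t$ and each $W_t^u$ differ from their hatted versions by $o(1)$. On the same event, $Y_t^*=\hat k_t\xi_t+o(\varepsilon)$. For $\xi_t\le0$ this follows from Proposition 2.1(ii). For $\xi_t>0$ it follows from $a_t^*=\hat\sigma_t\xi_t+o(\varepsilon)$, which results from integrating the slope (8) over $[\hat x(e_t),x_t^*]$.

Now define
$$
b_t:=R\dot a_{t-1}+a^*_{t-1}\pi_t^R+\hat y_t\pi_t^w-\hat j_t/\hat k_t,
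$$
$$
\Theta(\xi,b):=\mathbf 1_{\{\xi\le0\}}(\xi+b)^++\mathbf 1_{\{\xi>0\}}(\xi+b)^-.
$$
The process $b$ is bounded and linear in $\pi$, and $b_t$ is $\mathcal I_t^-$-measurable for a fixed aggregate history. The function $\Theta$ is $1$-Lipschitz in $b$, vanishes for $|\xi|>|b|$, and satisfies $\int\Theta(\xi,b)\,d\xi=b^2/2$. From (20), (22) and Lemma 5.2 we obtain
$$
|\eta_t-\hat k_t\hat\sigma_t\Theta(\xi_t,\varepsilon b_t)|\le\big(o(\varepsilon)+C|\tilde a_{t-1}|\big)\mathbf 1_{\{|\xi_t|\le C\varepsilon\}}.
$$
Let $\bar\eta_t$ be the conditional $\mathbb P$-expectation of $\eta_t$ given $\mathcal I_t^-$. The uniform continuity of $\varphi_e$ and (18) show that
$$
\|\bar\eta-\varepsilon^2q\|_1=o(\varepsilon^2),\qquad\text{where }\ q_t:=\frac{\hat k_t\hat\sigma_t\,\varphi_{e_t}(\hat y_t)}{2w}\,b_t^2. \tag{23}
$$

*Step 4: summation.* Put $\hat\Omega_t^{u,0}:=\hat W_t^u/\hat k_t$, and $\hat\Omega_t^{u,n}:=\Omega_t^{u,n}$ for $n\ge1$. By Step 3 and dominated convergence in $u$, replacing $\Omega$ by $\hat\Omega$ changes (19) by $o(\varepsilon^2)$. Since $\hat\Omega_t^{u,n}$ is $\mathcal I^-_{t+n}$-measurable, we may then replace $\eta$ by $\bar\eta$. By (23) and the summability of the weights, $\langle\tilde a\rangle=\varepsilon^2\mathcal K(\pi)+o(\varepsilon^2)$ with
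$$
\mathcal K(\pi)_t:=\sum_{u=0}^t\sum_{n\ge0}\big\langle\mathbb E_{t-u}[\hat\Omega_{t-u}^{u,n}\,q_{t-u+n}]\big\rangle. \tag{24}
$$
This is a bounded quadratic map, and all its summands are nonnegative. For $\pi=\pi^0$ we have $b_0=\hat y_0$. The term $u=n=0$ then gives $\mathcal K(\pi^0)_0\ge\langle\hat\sigma_0\varphi_{e_0}(\hat y_0)\hat y_0^2\rangle/(2w)$, which proves the last assertion. $\Box$

### 6.4 Proof of Theorem 4.3

We parametrize cash on hand by end-of-period wealth, as in the endogenous gridpoint method [6]. Let $M_t$ be the function from the Appendix associated with the optimal policy, and put
$$
v_t:=M_t^{-\gamma},\qquad B_t(b,e):=b+v_t(b,e)^{-1/\gamma},\qquad
\psi_t(x,a,e):=\frac1{w_t}\varphi_e\Big(\frac{x-R_ta}{w_t}\Big).
$$
By the Appendix, $B_t(\cdot,e)$ has slopes at least $1/\theta$ and $B_t(\bar a,e)>\max\mathcal X$. Moreover, $a_t>b$ if and only if $x_t>B_t(b,e_t)$.

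*Step 1: the policies.* For $j=0,1$, let $\mathbf C^j$ be the Banach space of bounded adapted processes with values in $C^j([0,\bar a])^E$. In the definition of $v_t(a,e)$, the dependence on $a$ can be moved into the density $\psi_{t+1}$. Hence $v\in\mathbf C^1$, and $v\to v^*$ in $\mathbf C^1$ as $p\to p^*$ by Proposition 2.1(iii). The substitution $x=B_{t+1}(b,e')$ gives $v=\mathcal T(v,p)$, where
$$
\mathcal T(v,p)_t(a,e):=\beta\sum_{e'}\Pi(e,e')\,\mathbb E_t\Big[R_{t+1}\Big\{\int_0^{B(0)}x^{-\gamma}\psi(x,a)\,dx+\int_0^{\bar a}v(b)\,\psi(B(b),a)\,B'(b)\,db\Big\}\Big].
$$
Inside the braces, $v$, $B$ and $\psi$ are taken at date $t+1$ and state $e'$. The map $\mathcal T$ is composed of smooth pointwise operations and bounded linear maps. It is therefore $C^\infty$ from a neighbourhood of $(v^*,p^*)$ in $\mathbf C^1\times\mathbf B^2$ to $\mathbf C^1$.

A variation $h$ of $v$ changes $B$ to first order by $-h/k$, where $k:=\gamma v^{1+1/\gamma}$. Note that $B'=1-v'/k$. Differentiate the expression in braces at the steady state and integrate by parts. The boundary terms at $0$ cancel, and the one at $\bar a$ vanishes. What remains is
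$$
\int_0^{\bar a}h\,\psi(B,a)\,(B'+v'/k)\,db=\int_0^{\bar a}h(b)\,\psi(B(b),a)\,db .
$$
Since $B'\ge1$, the operator $D_v\mathcal T$ has norm at most $\beta R<1$ on $\mathbf C^0$. It also maps $\mathbf C^0$ boundedly into $\mathbf C^1$. So $\mathrm{id}-D_v\mathcal T$ is invertible on $\mathbf C^1$, and $p\mapsto v$ is $C^\infty$ by the implicit function theorem.

*Step 2: the distribution.* The tail functions $F_t(b,e):=\mathbb P[a_t>b,\,e_t=e]$ satisfy
$$
F_t(b,e')=\mathbb P[e_0=e']\int_{B_t(b,e')}^\infty\psi_t(x,0,e')\,dx+R_t\sum_e\Pi(e,e')\int_0^{\bar a}F_{t-1}(a,e)\,\psi_t(B_t(b,e'),a,e')\,da,
$$
with $F_{-1}$ given. This is an affine equation in the space of bounded adapted processes with values in $L^1([0,\bar a]\times E)$. Its coefficients are $C^\infty$ in $p$ by Step 1. Its linear part has norm at most $(R+r_0)\theta=\lambda<1$, because $B'\ge1/\theta$. Hence $F$ is $C^\infty$ in $p$, and so is $\mathcal A(p)_t=\sum_e\int F_t(b,e)\,db$.

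By (5), $D\mathcal A(p^*)=J$. The assertion about $X(Z)$ now follows from the implicit function theorem applied to $\Gamma$. $\Box$

### 6.5 Proof of Theorem 4.4

All the economies live on the same probability space. By Proposition 2.1(iii), the saving rules and the thresholds converge uniformly. The contraction property then gives $\mathcal A_n(p)\to\mathcal A(p)$ for fixed $p$. It also gives the convergence of $a_t^*$, $c_t^*$ and $\xi_t$ in $L^1(\mathbb P)$, which is uniform in $t$ by stationarity. Since $\mu(0)=0$, the same holds for $\chi_t$.

The first and second derivatives of $\Psi_n$ at its steady state have uniformly bounded coefficients. These are continuous functions of $(\chi_t,a^*_{t-1},c_t^*,c^*_{t+1},y_t)$. So the derivatives converge to those of $\Psi$ in $\|\cdot\|_1$, uniformly over arguments bounded in $\|\cdot\|$.

Let $\dot V_n$ and $\ddot V_n$ be the first and second derivative of $V_n^\circ$ at $p^*$ in a direction $\pi$ with $\|\pi\|\le1$. By Lemma 5.1, the inverses $\mathcal L_n$ are uniformly bounded for both $\|\cdot\|$ and $\|\cdot\|_1$. Thus $\dot V_n$ and $\ddot V_n$ are bounded in $\|\cdot\|$, and
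$$
\dot V_n-\dot V=-\mathcal L_n\big(D_p\Psi_n\,\pi+D_V\Psi_n\,\dot V\big),
$$
$$
\ddot V_n-\ddot V=-\mathcal L_n\big(D^2\Psi_n[(\dot V_n,\pi),(\dot V_n,\pi)]+D_V\Psi_n\,\ddot V\big).
$$
The first bracket vanishes when the index $n$ is dropped, so $\|\dot V_n-\dot V\|_1\to0$. The same is true of the second bracket. Since $\|D^2\Psi_n[h,h']\|_1\le C\|h\|_1\|h'\|$, we also get $\|\ddot V_n-\ddot V\|_1\to0$. Averaging over the households yields $J_n\to J$ and $\mathcal Q_n\to\mathcal Q$.

Outside a countable union of null sets of discount factors, Theorem 3.1 applies to every $\mathcal A_n$. This gives the first iterated limit. The second one follows from Theorem 4.1. $\Box$

## Appendix: The household problem

We prove Proposition 2.1. The metric below is that of Li and Stachurski [13], and the concavity of consumption goes back to Carroll and Kimball [7].

Let $R_\pm:=R\pm r_0$, $w_\pm:=w\pm r_0$, and
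$$
\theta:=\min\Big\{1,\ \max_{R'\in[R_-,R_+]}(\beta_1R'^{\,1-\gamma})^{1/\gamma}\Big\},\qquad\lambda:=R_+\theta .
$$
For $r_0=0$ we would have $\lambda\le(\beta_1R)^{1/\gamma}<1$. So we may fix $r_0>0$ such that $R_-,w_->0$, $\lambda<1$, $\beta_1R_+<1$ and $(\beta_1R_+)^{-1/\gamma}w_->w$. Put
$$
\bar a:=\frac{\theta w_+y_+}{1-\lambda},\qquad\mathcal X=[\underline x,\bar x]:=[w_-y_-,\ R_+\bar a+w_+y_+].
$$
Then $\bar a=\theta\bar x$.

Let $\mathcal C$ be the set of adapted measurable functions $c_t(x,e)$ on $\mathcal X\times E$ which are concave in $x$, have slopes in $[1-\theta,1]$, and satisfy $c_t(\underline x,e)=\underline x$. This set is complete for the metric $\varrho(c,c'):=\sup|c^{-\gamma}-c'^{-\gamma}|$. For $c\in\mathcal C$ and $a\in[0,\bar a]$ let
$$
M_t(a,e_t):=N_t\big(c_{t+1}(R_{t+1}a+w_{t+1}y_{t+1},e_{t+1})\big),\qquad
N_t(f):=\big(\beta\,\mathbb E_t[R_{t+1}f^{-\gamma}]\big)^{-1/\gamma}.
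$$

*The operator.* The functional $N_t$ is monotone and positively homogeneous. It is superadditive by the reverse Minkowski inequality. Hence $M_t$ is concave in $a$, with slopes at least $(1-\theta)N_t(R_{t+1})\ge(1-\theta)/\theta$. Moreover $M_t$ is $C$-Lipschitz and $wy_-<M_t\le C$.

The map $a\mapsto a+M_t(a,e)$ is therefore concave with slopes in $[1/\theta,C]$, and it exceeds $\bar x$ at $\bar a$. Let $\hat x_t(e):=M_t(0,e)$. Define $s_t(\cdot,e)$ as the inverse of this map for $x>\hat x_t(e)$, and as $0$ otherwise. Then $s_t$ has the shape described in (ii). The function $(Tc)_t(x,e):=x-s_t(x,e)$ belongs to $\mathcal C$ and satisfies
$$
(Tc)_t(x,e)=\min\{x,\ M_t(s_t(x,e),e)\}. \tag{25}
$$

*Contraction.* Let primes refer to a second function $c'\in\mathcal C$ and to parameters $(p',\beta',y')$. The functions in $\mathcal C$ are $1$-Lipschitz and bounded below, so
$$
|M^{-\gamma}-M'^{-\gamma}|\le\beta_1R_+\,\varrho(c,c')+Cd. \tag{26}
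$$
At a point where $Tc<T'c'$ we have $s>s'\ge0$. By (25) and the monotonicity of $M$,
$$
0<(Tc)^{-\gamma}-(T'c')^{-\gamma}\le M(s')^{-\gamma}-M'(s')^{-\gamma}.
$$
By symmetry, $\varrho(Tc,T'c')\le\beta_1R_+\varrho(c,c')+Cd$. So $T$ has a unique fixed point in $\mathcal C$, and this estimate and (26) give (iii).

The fixed point is the limit of the iterates of $T$ started from $c_t(x,e)=x$. Along this iteration $s_t$ involves only prices after date $t$. If $\beta'>\beta$ and $c'\le c$, then $M'\le(\beta/\beta')^{1/\gamma}M$ and hence $T'c'\le Tc$. This gives (iv). By (25), the plan generated by the fixed point satisfies (2) and the last assertion of (ii).

*Optimality.* Let $(a',c')$ be any feasible plan with the same initial wealth. Summation by parts and (2) give
$$
\sum_{t\le n}\beta^t\,\mathbb E[c_t^{-\gamma}(c_t'-c_t)]
=-\sum_{t<n}\beta^t\,\mathbb E[\ell_ta_t']+\beta^n\,\mathbb E[c_n^{-\gamma}(a_n-a_n')]\le C\beta^n .
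$$
Letting $n\to\infty$ and using the strict concavity of $u$, we see that $(a,c)$ is the a.s. unique optimal plan. $\Box$

## References

[1] Açıkgöz, Ö.T. (2018). On the existence and uniqueness of stationary equilibrium in Bewley economies with production. *Journal of Economic Theory* 173.

[2] Aiyagari, S.R. (1994). Uninsured idiosyncratic risk and aggregate saving. *Quarterly Journal of Economics* 109.

[3] Auclert, A., Bardóczy, B., Rognlie, M. and Straub, L. (2021). Using the sequence-space Jacobian to solve and estimate heterogeneous-agent models. *Econometrica* 89.

[4] Bhandari, A., Bourany, T., Evans, D. and Golosov, M. (2023). A perturbational approach for approximating heterogeneous agent models. NBER Working Paper 31744.

[5] Boppart, T., Krusell, P. and Mitman, K. (2018). Exploiting MIT shocks in heterogeneous-agent economies: the impulse response as a numerical derivative. *Journal of Economic Dynamics and Control* 89.

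[6] Carroll, C.D. (2006). The method of endogenous gridpoints for solving dynamic stochastic optimization problems. *Economics Letters* 91.

[7] Carroll, C.D. and Kimball, M.S. (1996). On the concavity of the consumption function. *Econometrica* 64.

[8] Childers, D. (2019). Automated solution of heterogeneous agent models. Working paper.

[9] Hintermüller, M., Ito, K. and Kunisch, K. (2002). The primal-dual active set strategy as a semismooth Newton method. *SIAM Journal on Optimization* 13.

[10] Jin, H. and Judd, K.L. (2002). Perturbation methods for general dynamic stochastic models. Working paper.

[11] Krätschmer, V. and Zähle, H. (2017). Statistical inference for expectile-based risk measures. *Scandinavian Journal of Statistics* 44.

[12] Krusell, P. and Smith, A.A. (1998). Income and wealth heterogeneity in the macroeconomy. *Journal of Political Economy* 106.

[13] Li, H. and Stachurski, J. (2014). Solving the income fluctuation problem with unbounded rewards. *Journal of Economic Dynamics and Control* 45.

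[14] Mertens, T.M. and Judd, K.L. (2012). Equilibrium existence and approximation for incomplete market models with substantial heterogeneity. Working paper.

[15] Peres, Y. and Schlag, W. (2000). Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. *Duke Mathematical Journal* 102.

[16] Preston, B. and Roca, M. (2007). Incomplete markets, heterogeneity and macroeconomic dynamics. NBER Working Paper 13260.

[17] Reiter, M. (2009). Solving heterogeneous-agent models by projection and perturbation. *Journal of Economic Dynamics and Control* 33.

[18] Yang, Y., Wang, C., Schaab, A. and Moll, B. (2025). Structural reinforcement learning for heterogeneous agent macroeconomics. arXiv:2512.18892.
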